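\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bcr}{\mathrm{BCR}}
\newcommand{\tmst}{\mathrm{TMST}}
\DeclareMathOperator{\mst}{MST}
\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\st}{star}

\title{The Bidirected Cut Relaxation for Steiner Tree:\\
A Short Proof of a $13/7$ Integrality Gap Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
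The Bidirected Cut Relaxation (BCR) is a classical linear programming relaxation for connecting a set of terminals at minimum cost. Byrka, Grandoni, and Traub were the first to bound its integrality gap away from $2$. Paschmanns and Traub lowered the bound to $1.898$, and to $\frac{12}{7}$ when a minimum spanning tree on the terminals is optimal. Both works rest on a long analysis of a dual growth process.

We give a short, self-contained proof that the integrality gap is at most $\frac{13}{7}<1.858$. It also recovers the bound $\frac{12}{7}$ in the special case. In place of a growth process, we write down a dual solution by two explicit formulas. Its feasibility comes down to an inequality in two real variables, and the only components we need are stars on three terminals.
\end{abstract}

\section{Introduction}

An instance of the Steiner Tree problem consists of a connected undirected graph $G=(V,E)$, edge costs $c\colon E\to\R_{\ge0}$, and a set $R\subseteq V$ of \emph{terminals}. A \emph{Steiner tree} is a tree in $G$ that contains all terminals, and $\opt$ denotes the least cost of such a tree. We write $d$ for the shortest-path distance in $(G,c)$, and $\tmst$ for the cost of a minimum spanning tree on $R$ with respect to $d$.

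Fix a root $r\in R$, and let $\vec E$ contain both orientations of every edge, each with the cost of that edge. The \emph{Bidirected Cut Relaxation} is the linear program
\begin{equation}\tag{BCR}
\begin{aligned}
\min\ \sum_{e\in\vec E}c(e)\,x_e&\\
\sum_{e\in\delta^+(U)}x_e&\ \ge\ 1 &&\text{for all }U\subseteq V\setminus\{r\}\text{ with }U\cap R\ne\emptyset,\\
x_e&\ \ge\ 0&&\text{for all }e\in\vec E,
\end{aligned}
\end{equation}
where $\delta^+(U)$ is the set of directed edges leaving $U$. We denote its value by $\bcr$. Its \emph{integrality gap} is the supremum of $\opt/\bcr$ over all instances.

The gap is at least $\frac65$ \cite{Vic20}. The classical upper bound of $2$ stood until Byrka, Grandoni, and Traub \cite{BGT24} improved it to $1.9988$. Paschmanns and Traub \cite{PT26} then obtained $1.898$, which to our knowledge is the best previous bound. Both proofs grow moats around the terminals in the bidirected graph. Most of their effort goes into showing that no moat reaches the root too early.

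\subsection{Our Contributions}

We give a much shorter proof of the main theorem of \cite{PT26}, with a better constant.

\begin{theorem}\label{thm:main}
Every instance of Steiner Tree satisfies $\opt\le\frac{13}{7}\,\bcr$. In particular, the integrality gap of BCR is less than $1.898$.
\end{theorem}

As in \cite{PT26}, an instance is called \emph{MST-optimal} if $\opt=\tmst$. Our argument also yields their bound for this case.

\begin{theorem}\label{thm:mstopt}
Every MST-optimal instance satisfies $\opt\le\frac{12}{7}\,\bcr$.
\end{theorem}

The new ingredient is a dual solution in closed form (Theorem~\ref{thm:dual}). Its value at a vertex depends only on the distances from that vertex to the terminals, so there is no process whose history has to be traced. This removes the edge subdivisions, safe paths, bifurcation vertices, and inductive component invariant of \cite{PT26}. Moreover, our dual solution needs a hypothesis only on triples of terminals. We can therefore pass to general instances by an elementary reduction of Berman and Ramaiyer \cite{BR94}, with no parameter to optimize. The proofs below use no outside result other than the correctness of Kruskal's algorithm.

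\subsection{Further Related Work}

BCR is exact when $R=V$ \cite{Edm67}. Bounds well below $2$ are known for quasi-bipartite instances \cite{RV99,CDV11}. On these, and more generally on instances without a claw of non-terminals, BCR is equivalent to the hypergraphic relaxation \cite{FKOS16}, whose integrality gap is at most $\ln4$ \cite{GORZ12}.

Several of our ideas come from earlier work. Playing a dual solution against the savings from cheap components is the strategy of \cite{BGT24}. Our ultrametrics are the merge plans of \cite{PT26} in different notation. The constant $\frac7{12}$ appears there, as does the principle that three interacting moats reveal a cheap component. Describing dual solutions by vertex potentials is standard, and is closely related to the simplex embeddings of Chakrabarty, Devanur, and Vazirani \cite{CDV11}. Finally, the argument of Section~\ref{sec:existence} is the three-terminal case of the method of Berman and Ramaiyer \cite{BR94}, and a similar inequality underlies Zelikovsky's $\frac{11}{6}$-approximation \cite{Zel93}. We claim no novelty for that section and include it for completeness.

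\subsection{Structure of the Paper}

Section~\ref{sec:overview} states the three bounds we need and derives Theorems~\ref{thm:main} and~\ref{thm:mstopt} from them. Section~\ref{sec:prelim} introduces clusters and potentials. Section~\ref{sec:dual} constructs and verifies the dual solution, and Section~\ref{sec:existence} supplies the ultrametric to which it is applied.

\section{Overview of our Techniques}\label{sec:overview}

\subsection{Good Ultrametrics}

By an \emph{ultrametric} we mean a symmetric function $u\colon R\times R\to\R_{\ge0}$ with $u(p,p)=0$ and $u(p,q)\le\max\{u(p,s),u(s,q)\}$ for all $p,q,s\in R$. For each $t\ge0$, the relation $u(p,q)\le t$ is an equivalence relation. Let $\cS^t$ be the partition of $R$ into its classes, and put
\[
\val(u)\ =\ \int_0^\infty\bigl(|\cS^t|-1\bigr)\,dt .
\]

Our ultrametrics come from connected graphs $H$ on the vertex set $R$, with nonnegative weights and possibly parallel edges. Let $u_H(p,q)$ be the least $t\ge0$ such that $p$ and $q$ are joined by a path of edges of weight at most $t$. This is an ultrametric. The tree found by Kruskal's algorithm has exactly $|\cS^t|-1$ edges of weight greater than $t$, so its weight is
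\begin{equation}\label{eq:kruskal}
\mst(H)\ =\ \val(u_H).
\end{equation}
We write $H_0$ for the complete graph on $R$ with weights $d$. Thus $u_{H_0}\le d$ and $\mst(H_0)=\tmst$.

For terminals $p,q,s$, not necessarily distinct, define
\begin{align*}
\drop_u(p,q,s)&\ =\ u(p,q)+\min\{u(p,s),\,u(q,s)\},\\
\st(p,q,s)&\ =\ \min_{v\in V}\ \bigl(d(v,p)+d(v,q)+d(v,s)\bigr).
\end{align*}
Among the three $u$-distances in a triple, the two largest are equal. Hence $\drop_u$ is the sum of the smallest and the largest one, and does not depend on the order of its arguments.

\begin{definition}[good]
An ultrametric $u$ is \emph{good} if $\drop_u(p,q,s)\le\st(p,q,s)$ for all $p,q,s\in R$.
\end{definition}

Taking $s=q$ shows that a good ultrametric satisfies $u\le d$.

\subsection{Bounding the Integrality Gap}

Our main technical result is that good ultrametrics give lower bounds on BCR.

\begin{theorem}\label{thm:dual}
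Every good ultrametric $u$ satisfies $\bcr\ge\frac{7}{12}\val(u)$.
\end{theorem}

We combine it with two statements that are essentially known. The first goes back to \cite{BR94}, and the second follows from the classical primal-dual method \cite{AKR95}. Both are proved below.

\begin{theorem}\label{thm:existence}
There is a good ultrametric $u$ with $\opt\le\frac12\bigl(\tmst+\val(u)\bigr)$.
\end{theorem}

\begin{proposition}\label{prop:half}
We have $\bcr\ge\frac12\tmst$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mstopt}]
With $u$ from Theorem~\ref{thm:existence}, the other two bounds give
\[
\opt\ \le\ \tfrac12\tmst+\tfrac12\val(u)\ \le\ \bcr+\tfrac67\,\bcr\ =\ \tfrac{13}{7}\,\bcr .
\]
If $\opt=\tmst$, the first inequality reads $\opt\le\val(u)$, and $\val(u)\le\frac{12}{7}\bcr$.
\end{proof}

\subsection{Choosing the Dual Solution}

This subsection is motivation only. We think of a dual solution as a collection of \emph{potentials} on $V$, each of which rises on the way from some terminal to the root. Along a directed edge, the increases of all potentials may add up to at most the cost of the edge.

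Suppose that $u$ is good and equals $2$ on all pairs of distinct terminals. Then the distances from a vertex to three distinct terminals sum to at least $4$, so no vertex is closer than $\frac43$ to all three. Give each terminal $p\ne r$ the potential
\[
v\ \mapsto\ \tfrac12\min\bigl\{d(v,p),\tfrac43\bigr\},
\]
which rises by $\frac23$ from $p$ to $r$. At any place at most two of these potentials vary, each at rate at most $\frac12$. They use up an edge only if it leads straight away from two terminals at once.

Along such an edge, the \emph{difference} of the two distances does not change. This leaves room for a second potential, namely $\frac14\bigl(d(v,p)-d(v,R\setminus\{p\})\bigr)$ truncated to $[-\frac12,0]$. It rises by $\frac12$. Each terminal $p\neq r$ thus collects $\frac23+\frac12=\frac76$, while it contributes $2$ to $\val(u)$.

For general $u$ we use two such potentials for every class of the partitions $\cS^t$. The difficulty is to keep classes of different scales from loading the same edge. The solution is to compare the nearest terminal $s$ with the terminal $q$ that maximizes $u(s,q)-d(v,q)$, rather than with the second nearest one. We will see that these two terminals account for every potential that varies at $v$.

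\section{Clusters and Potentials}\label{sec:prelim}

\subsection{Clusters}

Fix an ultrametric $u$. A \emph{cluster} is a set that belongs to $\cS^t$ for some $t\ge0$ and does not contain $r$. Let $\cC$ be the family of clusters, and for $S\in\cC$ put
\[
a_S=\max_{p,q\in S}u(p,q),\qquad b_S=\min_{p\in S,\ q\in R\setminus S}u(p,q).
\]
Then $S\in\cS^t$ if and only if $a_S\le t<b_S$.

\begin{observation}\label{obs:clusters}
The clusters have the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\sum_{S\in\cC}(b_S-a_S)=\val(u)$.
\item For each $p\in R$ and $t\in\R$, at most one cluster $S$ has $p\in S$ and $a_S<t<b_S$.
\item For $S\in\cC$ and $q\in R\setminus S$, the number $u(p,q)$ is the same for all $p\in S$. We call it $u(S,q)$, and note that $u(S,q)\ge b_S$.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (i) and (ii) hold because every terminal, and in particular $r$, lies in exactly one class of $\cS^t$. For (iii), let $p,p'\in S$. As $u(p,p')\le a_S<b_S\le u(p',q)$, the ultrametric inequality gives $u(p,q)\le u(p',q)$. Equality follows by symmetry.
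\end{proof}

\subsection{Lower Bounds from Potentials}

To each vertex $v$ we assign its \emph{distance vector} $z^v=(d(v,p))_{p\in R}\in\R^R$, and we define potentials as functions of this vector. A function $F\colon\R^R\to\R$ is \emph{piecewise affine} if it is built from finitely many affine functions by linear combinations, minima, and maxima. Such a function is continuous, and it is locally affine outside a finite union of hyperplanes. We write $\partial_hF$ for its derivative in direction $h$, and $\lambda^+$ for $\max\{\lambda,0\}$.

The next lemma is weak duality in a form that requires only a local check.

\begin{lemma}\label{lem:potentials}
Let $P\subseteq\R^R$ be a convex set with nonempty interior that contains all distance vectors. Let $F_1,\dots,F_k$ be piecewise affine, and let $p_1,\dots,p_k\in R$. Suppose that every $z\in P$ outside some finite union of hyperplanes satisfies
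\begin{equation}\label{eq:load}
\sum_{i=1}^k\bigl(\partial_hF_i(z)\bigr)^+\ \le\ 1\qquad\text{for all }h\in[-1,1]^R .
\end{equation}
Then $\bcr\ge\sum_{i=1}^k\bigl(F_i(z^r)-F_i(z^{p_i})\bigr)$.
\end{lemma}
\begin{proof}
We first show that all $z,z'\in P$ satisfy
\begin{equation}\label{eq:lipschitz}
\sum_i\bigl(F_i(z')-F_i(z)\bigr)^+\ \le\ \|z'-z\|_\infty .
\end{equation}
The points of $P$ on none of the exceptional hyperplanes are dense in $P$. By continuity, we may assume that $z$ is such a point and $z\ne z'$. The segment from $z$ to $z'$ then lies in $P$ and meets each hyperplane at most once. Integrating \eqref{eq:load} along it, with $h=(z'-z)/\|z'-z\|_\infty$, gives \eqref{eq:lipschitz}.

Now put $f_i(v)=F_i(z^v)$, and let $x$ be feasible for BCR. Whenever $f_i(p_i)\le\theta<f_i(r)$, the set $\{v\in V:f_i(v)\le\theta\}$ contains $p_i$ but not $r$, so its outgoing edges have total $x$-value at least $1$. An edge $(v,w)$ leaves this set exactly if $f_i(v)\le\theta<f_i(w)$. Integrating over $\theta$ yields
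\[
f_i(r)-f_i(p_i)\ \le\ \sum_{(v,w)\in\vec E}x_{(v,w)}\,\bigl(f_i(w)-f_i(v)\bigr)^+ .
\]
Sum this over $i$. By \eqref{eq:lipschitz} and the triangle inequality, the coefficient of $x_{(v,w)}$ is then at most $\|z^w-z^v\|_\infty\le c((v,w))$.
\end{proof}

All our potentials are multiples of truncated functions. For $S\in\cC$, write
\[
[\lambda]_S=\min\bigl\{b_S,\ \max\{a_S,\lambda\}\bigr\}\qquad\text{and}\qquad m_S(z)=\min_{p\in S}z_p .
\]
A multiple of $[g]_S$ is \emph{active} at $z$ if $a_S<g(z)<b_S$. If it is not active, it attains its global minimum or maximum at $z$. Hence, at a point where all potentials are locally affine, only the active ones contribute to \eqref{eq:load}. As a first example, we derive the classical bound.

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Let $u=u_{H_0}$ and $P=\{z: z_p+z_q\ge u(p,q)\text{ for all }p,q\in R\}$. Since $u\le d$, this set contains all distance vectors. For $S\in\cC$, let $F_S=\frac12[2m_S]_S$. Then $F_S(z^p)=\frac12a_S$ for $p\in S$, and $F_S(z^r)=\frac12b_S$ because $m_S(z^r)\ge u(S,r)\ge b_S$.

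Consider $z\in P$ with distinct coordinates at which all $F_S$ are locally affine, and let $z_s$ be its smallest coordinate. If $s\notin S$, then $2m_S(z)\ge z_s+m_S(z)\ge b_S$, so $F_S$ is not active. If $s\in S$, then $m_S(z)=z_s$. By Observation~\ref{obs:clusters}(ii), at most one $F_S$ is therefore active, and its derivative is $h_s\le1$. Lemma~\ref{lem:potentials} gives $\bcr\ge\frac12\sum_{S\in\cC}(b_S-a_S)=\frac12\tmst$.
\end{proof}

\section{Dual Solutions from Good Ultrametrics}\label{sec:dual}

In this section we prove Theorem~\ref{thm:dual}. Fix a good ultrametric $u$, and let
\[
P\ =\ \bigl\{z\in\R^R:\ z_p+z_q+z_s\ge\drop_u(p,q,s)\text{ for all }p,q,s\in R\bigr\}.
\]
This set is convex and has nonempty interior. It contains all distance vectors because $u$ is good.

\subsection{The Potentials and their Value}

For every cluster $S$ we define the two piecewise affine potentials
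\[
A_S(z)=\tfrac13\bigl[\tfrac32\,m_S(z)\bigr]_S\qquad\text{and}\qquad B_S(z)=\tfrac14\bigl[n_S(z)\bigr]_S\,,
\]
where
\[
n_S(z)\ =\ m_S(z)+\max_{q\in R\setminus S}\bigl(u(S,q)-z_q\bigr).
\]

\begin{lemma}\label{lem:value}
For $S\in\cC$ and $p\in S$, we have $(A_S+B_S)(z^r)-(A_S+B_S)(z^p)=\frac7{12}(b_S-a_S)$.
\end{lemma}
\begin{proof}
Recall that $u\le d$. At $z^p$ we have $m_S=0$ and $n_S=\max_{q\in R\setminus S}(u(p,q)-d(p,q))\le0$, so both brackets equal $a_S$. At $z^r$ we have $m_S\ge u(S,r)\ge b_S$, and the choice $q=r$ shows $n_S\ge m_S$. So both brackets equal $b_S$. Finally, $\frac13+\frac14=\frac7{12}$.
\end{proof}

\subsection{At Most Three Potentials are Active}

Call $z\in P$ \emph{generic} if all potentials are locally affine at $z$, the coordinates of $z$ are distinct, and for each $p\in R$ the numbers $u(p,q)-z_q$ with $q\in R$ are distinct. The other points of $P$ are covered by finitely many hyperplanes. Fix a generic $z$, and define the terminals
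\[
s\ =\ \operatorname*{arg\,min}_{p\in R}\ z_p\qquad\text{and}\qquad
\bar s\ =\ \operatorname*{arg\,max}_{q\in R}\ \bigl(u(s,q)-z_q\bigr).
\]
They may coincide. The next two lemmas show that the active potentials depend locally only on $z_s$ and $z_{\bar s}$. The first is the only place where we use the inequalities defining $P$.

\begin{lemma}\label{lem:A}
If $A_S$ is active at $z$, then the minimum in $m_S(z)$ is attained at $s$ or at $\bar s$.
\end{lemma}
\begin{proof}
Let $p\in S$ attain the minimum, and assume $p\ne s$. Then $s\notin S$. As $A_S$ is active, we have
\begin{equation}\label{eq:close}
z_s\ \le\ z_p\ <\ \tfrac23\,b_S .
\end{equation}
We show that $u(s,q)-z_q\le u(s,p)-z_p$ for every $q\in R$, which means that $p=\bar s$.

For $q\in S$, this holds because $u(s,q)=u(s,p)$ and $z_q\ge z_p$. For $q\notin S$, both $u(s,p)$ and $u(q,p)$ are at least $b_S$. Since $z\in P$, we get
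\[
z_s+z_q+z_p\ \ge\ \drop_u(s,q,p)\ \ge\ u(s,q)+b_S .
\]
Applying \eqref{eq:close} twice, we conclude
\[
u(s,q)-z_q\ \le\ z_s+z_p-b_S\ <\ \tfrac13\,b_S\ <\ b_S-z_p\ \le\ u(s,p)-z_p .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:B}
If $B_S$ is active at $z$, then $s\in S$ and the maximum in $n_S(z)$ is attained at $\bar s$. In particular, $n_S(z)=z_s+u(s,\bar s)-z_{\bar s}$.
\end{lemma}
\begin{proof}
If $s\notin S$, the choice $q=s$ gives $n_S(z)\ge m_S(z)+b_S-z_s\ge b_S$, and $B_S$ is not active. Hence $s\in S$ and
\[
a_S\ <\ n_S(z)\ =\ \max_{q\in R\setminus S}\bigl(z_s+u(s,q)-z_q\bigr).
\]
Every $q\in S$ satisfies $z_s+u(s,q)-z_q\le u(s,q)\le a_S$. So the maximum over $R\setminus S$ is also the maximum over all of $R$, which is attained at $\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We verify \eqref{eq:load} for the potentials $A_S$ and $B_S$ with $S\in\cC$, at a generic point $z$ and for $h\in[-1,1]^R$. By Lemmas~\ref{lem:A} and~\ref{lem:B}, every active potential fits a row of the following table.
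\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{potential}&S\text{ contains}&\text{argument of }[\,\cdot\,]_S\text{ near }z&\text{derivative in direction }h\\\hline
A_S&s&\frac32z_s&\frac12h_s\\
A_S&\bar s&\frac32z_{\bar s}&\frac12h_{\bar s}\\
B_S&s&z_s+u(s,\bar s)-z_{\bar s}&\frac14(h_s-h_{\bar s})
\end{array}
\]
Each row prescribes a terminal in $S$ and a number in $(a_S,b_S)$. By Observation~\ref{obs:clusters}(ii), it applies to at most one cluster. The left-hand side of \eqref{eq:load} is thus at most
\[
\tfrac12h_s^++\tfrac12h_{\bar s}^++\tfrac14(h_s-h_{\bar s})^+ .
\]
If $h_s\le h_{\bar s}$, the last term vanishes and the sum is at most $1$. Otherwise the sum equals $\bigl(\frac12h_s^++\frac14h_s\bigr)+\frac14|h_{\bar s}|\le\frac34+\frac14=1$.

Hence Lemma~\ref{lem:potentials} applies, where both potentials of $S$ are paired with an arbitrary terminal in $S$. Lemma~\ref{lem:value} and Observation~\ref{obs:clusters}(i) give
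\[
\bcr\ \ge\ \sum_{S\in\cC}\tfrac7{12}(b_S-a_S)\ =\ \tfrac7{12}\val(u).\qedhere
\]
\end{proof}

\section{Existence of Good Ultrametrics}\label{sec:existence}

It remains to prove Theorem~\ref{thm:existence}. Following Berman and Ramaiyer \cite{BR94}, we start from $H_0$ and repair violated triples one at a time by adding artificial edges between terminals. The quantities $d$ and $\st$ always refer to the original graph $G$.

For a weighted graph $H\supseteq H_0$ on $R$, let $\opt(H)$ be the least cost of a Steiner tree that may use edges of both $G$ and $H$. Then $\opt(H)\le\mst(H)$. Moreover, $\opt(H_0)=\opt$, because the edges of $H_0$ represent paths in $G$.

\begin{lemma}\label{lem:step}
Let $H\supseteq H_0$, and let $p,q,s\in R$ satisfy $g:=\drop_{u_H}(p,q,s)-\st(p,q,s)>0$. Then we can add two edges to $H$ such that the resulting graph $H'$ satisfies
\begin{enumerate}[label=(\roman*),itemsep=0pt]
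\item $\drop_{u_{H'}}(p,q,s)\le\st(p,q,s)$,
\item $\mst(H')\le\mst(H)-2g$, and
\item $\opt(H)\le\opt(H')+g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Name the terminals so that $\alpha:=u_H(p,q)\le\beta:=u_H(p,s)=u_H(q,s)$. Then
\[
\alpha+\beta-g\ =\ \st(p,q,s)\ \ge\ d(p,s)\ \ge\ \beta ,
\]
so $0<g\le\alpha$. In particular, the three terminals are distinct. We add an edge $e_1=\{p,q\}$ of weight $\alpha-g$ and an edge $e_2=\{p,s\}$ of weight $\beta-g$. Part (i) holds because the new drop is at most $\alpha+\beta-2g$.

For (ii), consider the connected components formed by the edges of weight at most $t$. For $t\in[\alpha-g,\alpha)$, adding $e_1$ joins two of them. For $t\in[\beta-g,\beta)$, the component of $s$ contains neither $p$ nor $q$, even after $e_1$ is added. So adding $e_2$ lowers the number of components by a further one. Both intervals have length $g$, and (ii) follows from \eqref{eq:kruskal}.

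For (iii), let $T$ be a tree attaining $\opt(H')$. If it contains neither new edge, we are done. If it contains both, we replace them by three shortest paths forming a cheapest star on $p,q,s$. The terminals stay connected, and the cost rises by at most $(\alpha+\beta-g)-(\alpha+\beta-2g)=g$.

Finally, suppose that $T$ contains exactly one new edge $e$. Its weight is $\lambda-g$, where $\lambda$ is the $u_H$-distance of its endpoints. These endpoints are joined by a path in $H$ whose edges have weight at most $\lambda$. All vertices of this path are terminals and hence lie in $T$, so one of its edges joins the two components of $T-e$. Exchanging $e$ for that edge raises the cost by at most $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Starting from $H=H_0$, apply Lemma~\ref{lem:step} as long as $u_H$ is not good. Adding edges never increases $u_H$ or $\drop_{u_H}$, so by (i) no triple is used twice. The process therefore ends with a graph $H^*$ for which $u=u_{H^*}$ is good.

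Let $\Gamma$ be the sum of the numbers $g$ over all steps. By (ii) and \eqref{eq:kruskal}, we have $2\Gamma\le\tmst-\val(u)$. Together with (iii), this gives
\[
\opt\ \le\ \opt(H^*)+\Gamma\ \le\ \val(u)+\Gamma\ \le\ \tfrac12\bigl(\tmst+\val(u)\bigr).\qedhere
\]
\end{proof}

\end{document}
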